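\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Xh}{\widehat{X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Stability of normal bundles of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the normal bundle of a linearly normal abelian surface
in $\mathbb{P}^{d-1}$ is slope stable. Stability fails exactly when
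$d\geq 9$ and the surface contains a plane cubic.
In any dimension $g$, we show that it can fail only in the presence of an
abelian subvariety whose degree is bounded explicitly in terms of $g$.
We also treat the higher conormal bundles.
\end{abstract}

\maketitle

\section{Introduction.}

Let $X$ be a complex abelian variety of dimension $g$ and $L$ an ample
line bundle on $X$. We set $d:=h^0(L)$.
If $L$ separates $k$-jets at every point, then a vector bundle $R^k(L)$
is defined by the exact sequence
\[
0\to R^k(L)\to H^0(L)\otimes\OO_X\to P^k(L)\to 0,
\]
where $P^k(L)$ is the bundle of principal parts of order $k$.
Thus $R^0(L)$ is the syzygy bundle. If $L$ is very ample and $N$ is the
normal bundle of $X\subset\mathbb{P}^{d-1}$, then $R^1(L)=N^\vee\otimes L$.
On $X$, $\mu$-stability always refers to the polarization $L$.

For an elliptic curve, Ein and Lazarsfeld \cite{EL} proved that these
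bundles are semi-stable. Their conjecture for curves of higher genus is
treated in \cite{AS}. For $k=0$ and $g\geq2$, stability was studied by Camere
\cite{Ca} for surfaces, and by Caucci and Lahoz \cite{CL} in all
dimensions. The problem of extending the theorem of Ein and Lazarsfeld to
abelian varieties for $k\geq1$ is raised in \cite[Rem.~1.4]{CL}.
For normal bundles of other varieties of higher dimension,
see Shang's work on Veronese varieties \cite{Sh} and the references there.

For normal bundles of abelian surfaces, we give a complete answer.

\begin{thm}[Theorem \ref{thm:normal}]
Let $X\subset\mathbb{P}^{d-1}$ be a linearly normal abelian surface.
Then $N$ is $\mu$-stable, unless $d\geq9$ and $X$ contains a plane cubic.
If $X$ contains a plane cubic, then $N$ is properly $\mu$-semi-stable
for $d=9$ and is not $\mu$-semi-stable for $d\geq10$.
\end{thm}

So a large value of $d$ does not suffice, and abelian subvarieties have
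to be taken into account. In every dimension, a bound on their degrees is
all that is needed.

\begin{thm}[Theorem \ref{thm:general}]\label{thm:intro2}
Assume that $g\geq2$ and that $L$ separates $k$-jets at every point.
We set $n:=\binom{g+k}{g}$. If
\[
h^0(L_{|Y})\geq (gn)^{\dim Y}
\]
for every abelian subvariety $0\ne Y\subseteq X$,
then $R^k(L)$ is $\mu$-stable.
\end{thm}

No divisibility of $L$ is assumed, so the theorem applies to primitive
polarizations. For example, a linearly normal simple abelian variety with
$d\geq(g^2+g)^g$ has a $\mu$-stable normal bundle.
If $X$ has Picard number 1 and $L$ is of type $(1,\dots,1,d)$,
no bound on $d$ is needed (Corollary \ref{cor:picard}).

The constant in Theorem \ref{thm:intro2} is not optimal, and we do not
obtain a classification for $g\geq3$.
For $g=2$ and $d>(k+1)(k+2)$, Theorem \ref{thm:criterion} gives a
necessary and sufficient condition. It has the following consequence.

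\begin{thm}[Theorem \ref{thm:elliptic}]
Assume that $g=2$, that $L$ separates $k$-jets at every point, and that
$d\geq\frac{16}{7}(k+1)^2$. Then $R^k(L)$ is $\mu$-stable if and only if
every elliptic curve $E\subset X$ satisfies
\[
(L,E)>\frac{2(k+1)d}{d+\binom{k+2}{2}}.
\]
\end{thm}

As in \cite{EL} and \cite{CL}, we write a twist of $R^k(L)$ as the pull-back
of a Fourier--Mukai transform by an isogeny.
In \S\,\ref{sect:general}, we show that a semi-stable destabilizing
subsheaf of this transform has small corank. Its determinant then gives an
endomorphism of $X$ with small eigenvalues, whose image is the required
subvariety. In \S\,\ref{sect:surface}, a theorem of Minamide, Yanagida and
Yoshioka \cite{MYY} translates the problem on a surface into the Bridgeland
stability of a power of the ideal of a point.

\section{Preliminaries}

From now on, $g\geq2$ and $L$ separates $k$-jets at every point of $X$.

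\subsection{Notations.}

Let $\mm_x$ be the ideal sheaf of $x\in X$. We set
\[
q:=k+1,\qquad I:=\mm_0^{\,q},\qquad
n:=\operatorname{length}(\OO_X/I)=\binom{g+k}{g}.
\]
Since $P^k(L)$ is not trivial, we have $d>n$.
Numerical equivalence is denoted by $\equiv$.

Let $\Xh$ be the dual abelian variety and $\mathcal{P}$ the Poincar\'e
line bundle on $X\times\Xh$. For a divisor class $D$ on an abelian variety,
$\varphi_D$ denotes the associated homomorphism to the dual.
We write $\varphi:=\varphi_L$. It is an isogeny of degree $d^2$.
We refer to \cite{BL} for standard facts on abelian varieties.

By Mukai \cite{Mu}, the functor
\[
\Phi:\mathbf{D}(X)\to\mathbf{D}(\Xh),\qquad
\Phi(F):=\mathbf{R}p_{2*}\bigl(p_1^*(F\otimes L)\otimes\mathcal{P}\bigr)
\]
is an equivalence of bounded derived categories. We set
\[
S:=\Phi(\OO_X),\qquad G:=\Phi(I),\qquad H:=-c_1(S).
\]

\subsection{Descent to the dual abelian variety.}

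For $P\in\Pic^0(X)$, the bundle $L\otimes P$ is a translate of $L$.
Hence our assumption on jets gives
\begin{equation}\label{eq:IT}
H^i(I\otimes L\otimes P)=0\qquad(i>0,\ P\in\Pic^0(X)).
\end{equation}
Thus $G$ and $S$ are vector bundles of ranks $d-n$ and $d$.
We have $G\subset S$, and $S/G=\Phi(\OO_X/I)$ is a successive extension of
copies of $\OO_{\Xh}$. In particular $c_1(G)=-H$.

\begin{lem}\label{lem:descent}
\begin{enumerate}
\item[(1)]
$\varphi^*S\cong H^0(L)\otimes L^{-1}$ and
$\varphi^*G\cong R^k(L)\otimes L^{-1}$.
\item[(2)]
$H$ is ample, $\varphi^*H\equiv dL$ and $\chi(H)=d^{g-1}$.
\item[(3)]
$R^k(L)$ is $\mu$-stable (resp.\ $\mu$-semi-stable) if and only if
$G$ is so with respect to $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $R^k(L)=p_{2*}(\mathcal{I}^{\,q}\otimes p_1^*L)$, where
$\mathcal{I}$ is the ideal of the diagonal of $X\times X$.
The automorphism $(y,x)\mapsto(y+x,x)$ pulls $\mathcal{I}^{\,q}$ back to
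$p_1^*I$, and $p_1^*L$ back to
$p_1^*L\otimes p_2^*L\otimes(1\times\varphi)^*\mathcal{P}$.
Flat base change gives the second isomorphism.
The same argument with $q=0$ gives the first.

(2) follows from (1) and $\deg\varphi=d^2$.

(3) For vector bundles, $\mu$-semi-stability and $\mu$-polystability are
invariant under finite pull-back \cite[Lem.~3.2.2, 3.2.3]{HL}.
Moreover $G$ is $\mu$-stable if $\varphi^*G$ is.
So it is enough to show that $\varphi^*G$ is simple.
We have $\varphi_*\OO_X=\bigoplus_{x\in\ker\varphi}\mathcal{P}_x$,
where $\mathcal{P}_x:=\mathcal{P}_{|\{x\}\times\Xh}$.
The Fourier--Mukai transform exchanges translations and twists by
$\Pic^0$, and $L$ is invariant under $\ker\varphi$. Hence
\[
\End(\varphi^*G)=\bigoplus_{x\in\ker\varphi}\Hom(G,G\otimes\mathcal{P}_x)
\cong\bigoplus_{x\in\ker\varphi}\Hom(\mm_0^{\,q},\mm_x^{\,q}).
\]
Since $g\geq2$, a homomorphism $\mm_0^{\,q}\to\OO_X$ is multiplication by
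a constant. So only $x=0$ contributes, and $\End(\varphi^*G)=\mathbb{C}$.
\end{proof}

On $\Xh$, $\mu$-stability will always refer to $H$.

\subsection{Stability conditions on an abelian surface.}\label{subsect:stab}

In this subsection, $g=2$. The Mukai vector of $F\in\mathbf{D}(X)$ is
$v(F):=(\rk F,c_1(F),\chi(F))$, and $\langle(r,c,a)^2\rangle:=(c^2)-2ra$.
We have $(L^2)=2d$ and $v(I)=(1,0,-n)$. We set
\[
\nu:=\frac nd,\qquad h_0:=\frac{1+\nu}{2},\qquad t_0:=\frac{1-\nu}{2}.
\]
Then $0<\nu<h_0<1$.

For $t>0$, let $\sigma_t=(\mathfrak{A},Z_t)$ be Bridgeland's stability
condition associated to $(\beta,\omega)=(-h_0L,tL)$ \cite{Br}.
An object of $\mathfrak{A}$ is a complex $F$ with cohomology in degrees
$-1$ and $0$, such that $H^{-1}(F)$ is torsion free with
$\mu_{\max}\leq(\beta,L)$, and $H^0(F)$ modulo torsion has
$\mu_{\min}>(\beta,L)$. The central charge is
\[
Z_t(r,c,a)=z(L,c)-a-rdz^2,\qquad z:=-h_0+\sqrt{-1}\,t.
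\]
We use the following facts from \cite[\S\S\,9, 14, 15]{Br}.
\begin{enumerate}
\item[(a)]
For a fixed object, $\sigma_t$-semi-stability is a closed condition on $t$
and $\sigma_t$-stability is an open condition.
\item[(b)]
$I\in\mathfrak{A}$ is $\sigma_t$-semi-stable for $t\gg0$.
\item[(c)]
A $\sigma_t$-semi-stable object $F$ satisfies $\langle v(F)^2\rangle\geq0$.
\end{enumerate}
For stable objects, (c) follows from \cite[Lem.~15.1]{Br}.
It extends to semi-stable objects because $\ker Z_t$ is negative definite,
so that the vectors of a fixed phase and non-negative square form a convex cone.

We set
\[
h(t):=\frac{\nu+h_0^2+t^2}{2h_0}.
\]
This function is strictly increasing, and $h(t_0)=h_0$.

\begin{lem}\label{lem:phase}
For $v(F)=(r,-D,a)$, we set $\ell:=(L,D)$ and $m:=a+rn$. Then
\[
\mathrm{Im}\bigl(Z_t(F)\overline{Z_t(I)}\bigr)=2dh_0t\,\bigl(m-h(t)\ell\bigr).
\]
\end{lem}

\begin{proof}
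We have $Z_t(I)=n-dz^2$ and $Z_t(F)=rZ_t(I)-(\ell z+m)$.
So the left hand side equals $t\bigl(2dh_0m-\ell(n+d|z|^2)\bigr)$,
and $n+d|z|^2=2dh_0h(t)$.
\end{proof}

For $F=L^{-1}$ we have $\ell=2d$ and $m=d+n=h_0\ell$.
Hence $I$ and $L^{-1}[1]$ have the same phase at $t=t_0$.
The next statement is \cite[Lem.~3.1.6, Thm.~3.2.1]{MYY} for the isotropic
vector $v(L^{-1}[1])$, whose moduli space is $\Xh$.

\begin{prop}[Minamide--Yanagida--Yoshioka]\label{prop:MYY}
For $F\in\mathbf{D}(X)$, we have $Z_{t_0}(F)\in\mathbb{R}Z_{t_0}(I)$
if and only if $(c_1(\Phi(F)),H)=\mu(G)\rk\Phi(F)$.
For such an $F$, the following hold.
\begin{enumerate}
\item[(1)]
$F$ is a $\sigma_{t_0}$-semi-stable object of $\mathfrak{A}$ if and only if
$H^0(\Phi(F))$ is a $\mu$-semi-stable torsion free sheaf (possibly zero),
$H^1(\Phi(F))$ has finite length, and the other cohomology sheaves vanish.
\item[(2)]
In this case, $\Phi(F)$ is a torsion free sheaf if and only if
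$\Hom(F,L^{-1}\otimes P[1])=0$ for all $P\in\Pic^0(X)$.
\end{enumerate}
\end{prop}

\section{Relation with abelian subvarieties.}\label{sect:general}

In this section, $g\geq2$ is arbitrary. Our aim is Theorem \ref{thm:general}.

\subsection{The rank of a destabilizing subsheaf.}

We remove the lower order terms in the Le Potier--Simpson estimate by means
of multiplication maps, a device used by Pardini \cite{Pa} for the Severi
inequality.

\begin{lem}\label{lem:LPS}
Let $W$ be a $\mu$-semi-stable torsion free sheaf of rank $r$ on $\Xh$.
We write $(c_1(W),H^{g-1})=ry(H^g)$.
If $H^0(W\otimes P)\ne0$ for all $P\in\Pic^0(\Xh)$, then $y>0$ and
\[
r\,y^g\chi(H)\geq1.
\]
\end{lem}

\begin{proof}
By the Le Potier--Simpson estimate \cite[Thm.~3.3.1]{HL}, there is a
constant $c$, depending only on $(\Xh,H)$ and $r$, with the following
property. Every $\mu$-semi-stable torsion free sheaf $W'$ of rank $r$ with
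$(c_1(W'),H^{g-1})=ry'(H^g)$ satisfies
\[
h^0(W')\leq r\chi(H)\max\{y'+c,0\}^g.
\]
Let $[j]$ be multiplication by $j>0$ on $\Xh$.
Then $W':=[j]^*W$ is $\mu$-semi-stable with $y'=j^2y$.
Since $[j]_*\OO_{\Xh}$ is a direct sum of $j^{2g}$ members of $\Pic^0(\Xh)$,
we have $h^0(W')\geq j^{2g}$.
Dividing by $j^{2g}$ and letting $j\to\infty$, we get the claim.
\end{proof}

Assume that $G$ is not $\mu$-stable. Then there is a $\mu$-semi-stable
subsheaf $F\subset G$ of rank $r$ such that
\begin{equation}\label{eq:destab}
0<r<d-n,\qquad y\leq\frac1{d-n},
\end{equation}
where $y$ is defined by $-(c_1(F),H^{g-1})=ry(H^g)$.
We fix such an $F$.

\begin{prop}\label{prop:corank}
$d-r<gn$.
\end{prop}

\begin{proof}
Let $\Sigma\subset\Pic^0(\Xh)$ be the closed set of those $P$ with
$H^0(F^\vee\otimes P)\ne0$, where $F^\vee$ is the dual sheaf.
By Lemma \ref{lem:descent} (1), the inclusion $F\subset S$ induces a
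generically surjective map $H^0(L)^\vee\otimes L\to\varphi^*F^\vee$.
So $L$ embeds in $\varphi^*F^\vee$, and for every $P$ we get
\[
0\ne H^0\bigl(\varphi^*(F^\vee\otimes P)\bigr)
=\bigoplus_{x\in\ker\varphi}H^0(F^\vee\otimes P\otimes\mathcal{P}_x).
\]
Thus finitely many translates of $\Sigma$ cover $\Pic^0(\Xh)$,
which implies $\Sigma=\Pic^0(\Xh)$.

Applying Lemma \ref{lem:LPS} to $F^\vee$, we get $y>0$ and
$ry^gd^{g-1}\geq1$. By \eqref{eq:destab},
\[
r\geq d\Bigl(1-\frac nd\Bigr)^g>d-gn.\qedhere
\]
\end{proof}

\subsection{An endomorphism of $X$.}

We keep the subsheaf $F$ and set
\[
M:=H+c_1(F)\in\NS(\Xh),\qquad f:=\varphi_M\circ\varphi\in\End(X).
\]
By \eqref{eq:destab}, $(M,H^{g-1})=(1-ry)(H^g)>0$. Hence $f\ne0$.

\begin{lem}\label{lem:eigen}
The action of $f$ on $T_0X$ is diagonalizable. Its eigenvalues $\lambda$
are real and satisfy
\[
-gn<\lambda\leq d-r<gn.
\]
\end{lem}

\begin{proof}
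The sheaf $\varphi^*F\otimes L$ is contained in the trivial bundle
$\varphi^*S\otimes L$. So the class
\[
D:=-c_1(\varphi^*F\otimes L)=-\varphi^*c_1(F)-rL
\]
is effective or zero, and hence nef. By \eqref{eq:destab},
\[
\frac{(D,L^{g-1})}{(L^g)}=r(dy-1)\leq\frac{rn}{d-n}<n.
\]
We diagonalize the Hermitian form of $D$ with respect to that of $L$.
Then $\varphi^{-1}\varphi_D\in\End(X)_{\mathbb{Q}}$ acts diagonally on $T_0X$.
Its eigenvalues are non-negative and their sum is
$g(D,L^{g-1})/(L^g)<gn$.

On the other hand, $\varphi^*M\equiv(d-r)L-D$ and
$\varphi_{\varphi^*M}=\varphi\circ\varphi_M\circ\varphi$. Therefore
\[
f=(d-r)-\varphi^{-1}\varphi_D,
\]
and the claim follows from Proposition \ref{prop:corank}.
\end{proof}

\begin{thm}\label{thm:general}
If $R^k(L)$ is not $\mu$-stable, then there is an abelian subvariety
$0\ne Y\subseteq X$ with $h^0(L_{|Y})<(gn)^{\dim Y}$.
\end{thm}

\begin{proof}
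By Lemma \ref{lem:descent}, $G$ is not $\mu$-stable, so we have $f$ as above.
We set $Y:=f(X)=\varphi_M(\Xh)\ne0$, with inclusion $\iota:Y\to X$.

We write $\varphi_M=\iota\circ\psi$. Since $\varphi_M$ is self-dual,
we also have $\varphi_M=\widehat\psi\circ\widehat\iota$.
As $\widehat\iota:\Xh\to\widehat Y$ is surjective, the image of
$\widehat\psi$ is $Y$. Thus $\varphi_M=\iota\circ\psi_Y\circ\widehat\iota$
for a homomorphism $\psi_Y:\widehat Y\to Y$, and
\[
f_{|Y}=\psi_Y\circ(\widehat\iota\circ\varphi\circ\iota)
=\psi_Y\circ\varphi_{L_{|Y}}.
\]
By Lemma \ref{lem:eigen}, $f_{|Y}$ is an isogeny of $Y$, whose eigenvalues
are the non-zero eigenvalues $\lambda_1,\dots,\lambda_{\dim Y}$ of $f$. Hence
\[
h^0(L_{|Y})^2=\deg\varphi_{L_{|Y}}\leq\deg f_{|Y}
=\prod_i\lambda_i^2<(gn)^{2\dim Y}.\qedhere
\]
\end{proof}

\section{Relation with Bridgeland stability.}\label{sect:surface}

In this section, $g=2$ and the notation is that of \S\,\ref{subsect:stab}.
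In particular $n=q(q+1)/2$.

\subsection{$\mu$-stability of $G$ and $\sigma_{t_0}$-stability of $I$.}

If $I$ is properly $\sigma_t$-semi-stable, then there is an exact sequence
\begin{equation}\label{eq:JH}
0\to F_1\to I\to F_2\to0
\end{equation}
in $\mathfrak{A}$, where $F_1$ and $F_2$ are non-zero $\sigma_t$-semi-stable
objects with the same phase as $I$.

\begin{lem}\label{lem:ranks}
For a sequence \eqref{eq:JH} with $t=t_0$, both $\Phi(F_1)$ and $\Phi(F_2)$
have positive rank.
\end{lem}

\begin{proof}
By \eqref{eq:IT} and Serre duality, $\Hom(I,L^{-1}\otimes P[1])=0$ for all
$P\in\Pic^0(X)$. The same holds for the quotient $F_2$.
By Proposition \ref{prop:MYY} (2), $\Phi(F_2)$ is a non-zero torsion free sheaf.

If $\Phi(F_1)$ does not have positive rank, then Proposition \ref{prop:MYY} (1)
gives $\Phi(F_1)=T[-1]$ with $T$ of finite length.
Since $G$ is locally free, $\Hom(F_1,I)=\Ext^1(T,G)=0$.
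This is a contradiction.
\end{proof}

\begin{prop}\label{prop:equiv}
$R^k(L)$ is $\mu$-stable (resp.\ $\mu$-semi-stable) if and only if
$I$ is $\sigma_{t_0}$-stable (resp.\ $\sigma_{t_0}$-semi-stable).
\end{prop}

\begin{proof}
By Lemma \ref{lem:descent}, we may replace $R^k(L)$ by $G$.
The claim on semi-stability is Proposition \ref{prop:MYY} (1).
So we assume that both objects are semi-stable.

If $I$ is not stable, we take \eqref{eq:JH}.
Then $H^0(\Phi(F_1))$ is a subsheaf of $G$ of slope $\mu(G)$.
By Lemma \ref{lem:ranks}, its rank lies strictly between $0$ and $\rk G$.
Hence $G$ is not $\mu$-stable.

If $G$ is not $\mu$-stable, then it is an extension of two non-zero
$\mu$-semi-stable torsion free sheaves of slope $\mu(G)$.
Applying $\Phi^{-1}$ and Proposition \ref{prop:MYY}, we get a sequence
\eqref{eq:JH}.
\end{proof}

\subsection{Walls for $I$.}

The following estimate is of a standard kind. Compare \cite{AB}, where
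Reider's theorem is derived from Bridgeland stability.

\begin{lem}\label{lem:wall}
Assume that we have a sequence \eqref{eq:JH} with $t\geq t_0$.
We write $v(F_1)=(r,-D,a)$, $\ell:=(L,D)$ and $m:=a+rn$.
\begin{enumerate}
\item[(1)]
$F_1$ is a torsion free sheaf, $\ell>0$ and $m=h(t)\ell$.
\item[(2)]
$2d(r-1)\leq\ell\leq2nr$.
\item[(3)]
If $d>2n$, or if $k=1$ and $L$ is very ample, then $r=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The long exact sequence of cohomology sheaves shows that $F_1$ is a
sheaf, and that it is an extension of a subsheaf of $I$ by $H^{-1}(F_2)$.
So it is torsion free and $r\geq1$.
We set $x:=\ell/(2d)$. Since $\mathrm{Im}\,Z_t(F_i)>0$ for $i=1,2$, we have
\begin{equation}\label{eq:im}
(r-1)h_0<x<rh_0.
\end{equation}
In particular $\ell>0$. Lemma \ref{lem:phase} gives $m=h(t)\ell$.

(2) We have $v(F_2)=(1-r,D,-a-n)$.
By \S\,\ref{subsect:stab} (c) and the Hodge index theorem,
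\begin{equation}\label{eq:Bog}
\max\bigl\{2r(m-rn),\ 2(r-1)(m-(r-1)n)\bigr\}\leq(D^2)\leq\frac{\ell^2}{2d}.
\end{equation}
We set $p(u):=u^2-2h(t)u+\nu$. Then \eqref{eq:Bog} gives $p(x/r)\geq0$,
and also $p(x/(r-1))\geq0$ if $r\geq2$.
Since $h(t)\geq h_0$, we have $p(\nu)\leq0$ and $p(1)\leq0$.
So $p$ is negative on the interval $(\nu,1)$, which contains $h_0$.
By \eqref{eq:im}, we get $x/r\leq\nu$, and $x/(r-1)\geq1$ if $r\geq2$.
Thus (2) holds.

(3) Assume that $r\geq2$. By (2), $d\leq nr/(r-1)\leq2n$.
So we are left with the case where $k=1$ and $L$ is very ample.
Then $n=3$ and $d\geq5$, so $d\in\{5,6\}$, $r=2$ and $2d\leq\ell\leq12$.
The integer $m$ satisfies $m\geq\frac{d+3}{2d}\ell$, and \eqref{eq:Bog} reads
\[
\max\{4(m-6),\ 2(m-3)\}\leq(D^2)\leq\frac{\ell^2}{2d}.
\]
There are three cases.
\begin{enumerate}
\item[(i)]
$\ell=2d$. Then $m=d+3$ and $(D^2)=2d$. Hence $t=t_0$, $D\equiv L$ and
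$v(F_2)=v(L^{-1}[1])$. This gives $\rk\Phi(F_2)=\chi(F_2\otimes L)=0$,
contrary to Lemma \ref{lem:ranks}.
\item[(ii)]
$d=5$ and $\ell=11$. Then $m\geq9$, so $(D^2)=12$.
Hence $((D-L)^2)=0$ and $(L,D-L)=1$. So $D-L$ is the class of an elliptic
curve of degree $1$, which is impossible for a very ample $L$.
\item[(iii)]
$d=5$ and $\ell=12$. Then $m\geq10$, so $16\leq(D^2)\leq144/10$,
which is absurd.
\end{enumerate}
Therefore $r=1$.
\end{proof}

\begin{defn}
For an effective divisor $C\ne0$ on $X$, we set
$b(C):=\min\{\mult_0C,\,q\}$ and
\[
\delta(C):=(C^2)+b(C)\bigl(2q+1-b(C)\bigr)-(1+\nu)(L,C).
\]
\end{defn}

\begin{thm}\label{thm:criterion}
Assume that $d>2n$, or that $k=1$ and $L$ is very ample.
Then $R^k(L)$ is $\mu$-stable (resp.\ $\mu$-semi-stable) if and only if
$\delta(C)<0$ (resp.\ $\delta(C)\leq0$) for every effective divisor
$C\ne0$ with $(L,C)\leq2n$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:equiv}, we may work with the
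$\sigma_{t_0}$-stability of $I$. For $C$ as in the statement and $b:=b(C)$, we set
\[
I_C:=I\cap\OO_X(-C)=\mm_0^{\,q-b}(-C).
\]
The colength of $\mm_0^{\,q-b}$ is $n-b(2q+1-b)/2$. Hence
\begin{equation}\label{eq:delta}
\chi(I_C)+n-h_0(L,C)=\frac{\delta(C)}2.
\end{equation}
Since $(L,C)\leq2n<2dh_0$, the sheaf $I_C$ belongs to $\mathfrak{A}$.
The quotient $I/I_C$ is a non-zero torsion sheaf, so $I_C$ is a proper
subobject of $I$ in $\mathfrak{A}$.
By Lemma \ref{lem:phase} and \eqref{eq:delta}, the phase of $I_C$ minus that
of $I$ at $t_0$ has the sign of $\delta(C)$.
Thus the conditions are necessary.

Conversely, assume that $I$ is not $\sigma_{t_0}$-stable.
By \S\,\ref{subsect:stab} (a), (b), there is a smallest $t\geq t_0$ for which
$I$ is $\sigma_t$-semi-stable, and $I$ is not $\sigma_t$-stable for this $t$.
We take \eqref{eq:JH}. By Lemma \ref{lem:wall}, $F_1$ is a torsion free
sheaf of rank 1, hence a subsheaf of $I$.
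Its double dual is $\OO_X(-C)$ for an effective divisor $C$ with
$0<(L,C)\leq2n$. Then $F_1$ is a subsheaf of finite colength in $I_C$.
By \eqref{eq:delta} and Lemma \ref{lem:wall} (1),
\[
\frac{\delta(C)}2\geq\chi(F_1)+n-h_0(L,C)=\bigl(h(t)-h_0\bigr)(L,C)\geq0.
\]
If $I$ is not $\sigma_{t_0}$-semi-stable, then $t>t_0$, and so $\delta(C)>0$.
\end{proof}

\section{Applications}

\subsection{Normal bundles of abelian surfaces.}

Let $X$ be a surface and $C\ne0$ an effective divisor with $(L,C)\leq2n$.
The Hodge index theorem gives $(C^2)\leq(L,C)^2/(2d)\leq\nu(L,C)$. Hence
\begin{equation}\label{eq:degree}
\delta(C)\geq0\quad\Longrightarrow\quad
0<(L,C)\leq b(C)\bigl(2q+1-b(C)\bigr).
\end{equation}

\begin{thm}\label{thm:normal}
Let $X\subset\mathbb{P}^{d-1}$ be a linearly normal abelian surface with
normal bundle $N$.
\begin{enumerate}
\item[(1)]
If $d\leq8$, or if $X$ contains no plane cubic, then $N$ is $\mu$-stable.
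\item[(2)]
If $d=9$ and $X$ contains a plane cubic, then $N$ is $\mu$-semi-stable but
not $\mu$-stable.
\item[(3)]
If $d\geq10$ and $X$ contains a plane cubic, then $N$ is not $\mu$-semi-stable.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Theorem \ref{thm:criterion} to $R^1(L)=N^\vee\otimes L$,
with $q=2$ and $n=3$. We have $d\geq5$. Every elliptic curve on $X$ has degree
at least 3, and those of degree 3 are exactly the plane cubics on $X$.
A plane cubic can be translated to pass through $0$, and such a curve $E$ satisfies
\begin{equation}\label{eq:cubic}
\delta(E)=4-3\Bigl(1+\frac3d\Bigr)=1-\frac9d.
\end{equation}

Let $C$ be any effective divisor with $0<(L,C)\leq6$ and $\delta(C)\geq0$.
By \eqref{eq:degree}, $b(C)$ is $1$ or $2$.

If $b(C)=1$, then \eqref{eq:degree} gives $(L,C)\leq4$.
So $(C^2)\leq16/10$, that is, $(C^2)=0$.
Then $C$ is a sum of translates of an elliptic curve, and by its degree it
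is a single elliptic curve. Since $\delta(C)<4-(L,C)$, it is a plane cubic.

If $b(C)=2$, then $C$ is singular and $(C^2)\leq36/10$.
If $(C^2)=0$, then $C$ is twice a plane cubic and $\delta(C)=-18/d<0$,
which is excluded. So $(C^2)=2$.
A singular principal polarization is a sum of two elliptic curves.
Hence $C$ is a sum of two plane cubics and $\delta(C)=2-18/d$.
The Hodge index theorem gives $d\leq9$. Therefore $d=9$ and $\delta(C)=0$.

Together with \eqref{eq:cubic}, this proves all three assertions.
\end{proof}

\subsection{Higher conormal bundles of abelian surfaces.}

\begin{thm}\label{thm:elliptic}
Assume that $g=2$ and $d\geq\frac{16}{7}q^2$.
Then $R^k(L)$ is $\mu$-stable (resp.\ $\mu$-semi-stable) if and only if
\[
(d+n)(L,E)>2qd\qquad\bigl(\text{resp. }(d+n)(L,E)\geq2qd\bigr)
\]
for every elliptic curve $E\subset X$.
\end{thm}

\begin{proof}
We have $d>q(q+1)=2n$, so Theorem \ref{thm:criterion} applies.
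An elliptic curve $E$ through $0$ satisfies $\delta(E)=2q-(1+\nu)(L,E)$.
If this number is non-negative, then $(L,E)<2q\leq2n$.
Hence the conditions are necessary.

For the converse, we use an estimate familiar from Seshadri constants of
abelian surfaces (cf.\ the appendix to \cite{Ba}).
We have $j(j-1)+2=\frac78j^2+\frac18(j-4)^2$.
So for an effective divisor $\Gamma$ and an integer $j\geq0$,
the Hodge index theorem gives
\begin{equation}\label{eq:78}
(\Gamma^2)\geq j(j-1)+2\quad\Longrightarrow\quad(L,\Gamma)\geq2qj,
\end{equation}
with strict inequality unless $j=4$.

Assume that $0<(L,C)\leq2n$ and $\delta(C)\geq0$. We set $b:=b(C)$.
By \eqref{eq:degree}, $(L,C)\leq2qb$, with strict inequality unless $b=1$.
Since $(C^2)$ is even, \eqref{eq:78} implies $(C^2)\leq b(b-1)$.
We write $C=\sum_iC_i$ as a sum of irreducible curves, allowing repetitions.
Then
\[
\delta(C)\leq2qb-(1+\nu)(L,C)
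\leq\sum_i\bigl(2q\mult_0C_i-(1+\nu)(L,C_i)\bigr).
\]
If $C_i$ is not an elliptic curve, its geometric genus is at least 2.
Then $(C_i^2)\geq j(j-1)+2$ for $j=\mult_0C_i$, and the $i$-th term is
negative by \eqref{eq:78}. It is also negative if $0\notin C_i$.
Every remaining term equals $\delta(E)$ for an elliptic curve $E$ through $0$.
Hence $\delta(E)\geq0$ for some such $E$, and $\delta(E)>0$ for some such $E$
if $\delta(C)>0$.
\end{proof}

\subsection{Abelian varieties with Picard number 1.}

\begin{cor}\label{cor:picard}
Let $g\geq2$ be arbitrary. Assume that $X$ has Picard number 1 and that
$L$ is of type $(d_1,\dots,d_g)$ with $d_1\mid\cdots\mid d_g$.
If $d_g\geq\min\{d,gn\}$, then $R^k(L)$ is $\mu$-stable.
In particular, the normal bundle is $\mu$-stable for every very ample $L$
of type $(1,\dots,1,d)$ on $X$.
\end{cor}

\begin{proof}
Assume that $R^k(L)$ is not $\mu$-stable, and take $F$, $M$ and $f$ as in
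\S\,\ref{sect:general}. Since $(M,H^{g-1})>0$, we have
$\varphi^*M\equiv\lambda L$ with $\lambda\in\mathbb{Q}_{>0}$.
Then $f$ is multiplication by $\lambda$, so $\lambda$ is an integer.
By Lemma \ref{lem:eigen}, $\lambda\leq d-r<\min\{d,gn\}$.
On the other hand, $f=\varphi_M\circ\varphi$ annihilates $\ker\varphi$,
which has exponent $d_g$. Hence $d_g\leq\lambda$, a contradiction.
\end{proof}

\end{document}
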